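\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\chr}{char}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
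\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\renewcommand{\epsilon}{\varepsilon}

\title{L\"uck approximation on sofic groups\\ over fields of large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The finite volume analogues of the jumps of the integrated density of states are normalized nullities, which make sense over any field. The sofic L\"uck approximation conjecture predicts that they converge to a limit independent of the approximation. We prove this in characteristic $p$ up to an error $C(\log p)^{-1/(k+1)}$, where $k$ is the number of coefficients of the operator. The bound is uniform in the sofic group, the field and the values of the coefficients. Along a subsequence, the error is a negative power of $p$ for almost all primes. In characteristic zero we obtain an explicit rate in Jaikin-Zapirain's approximation theorem. Both deterministic and random operators are treated. The proofs rest on a bound for the height of the loci on which the rank of a sparse matrix drops by a positive fraction.
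\end{abstract}

\section{Introduction}

The \emph{integrated density of states} (IDS) of a self-adjoint operator on a group is a limit of normalized eigenvalue counting functions of finite matrices. Schumacher and Schwarzenberger \cite{SS15} showed that on sofic groups this limit exists and obeys the Pastur--Shubin trace formula at every continuity point of the spectral distribution function. The remaining energies are the jumps. There one has to control the exact multiplicity of an eigenvalue, that is, the rank of a large sparse matrix. This is an arithmetic problem, and it can be posed over an arbitrary field $K$. For a matrix over the group algebra of a sofic group one asks:
\begin{enumerate}[(a)]
\item Do the normalized ranks of the finite volume analogues converge?
\item Is the limit independent of the sofic approximation?
\end{enumerate}
The \emph{sofic L\"uck approximation conjecture} asserts that both answers are positive, see \cite{JZ19b}. Its instance for chain complexes concerns the growth of Betti numbers with coefficients in $K$ along towers of coverings.

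In characteristic zero the conjecture is a theorem. L\"uck \cite{Lue94} treated integer coefficients and residually finite groups, and Elek and Szab\'o \cite{ES05} passed to sofic groups. Algebraic coefficients were handled in \cite{DLMSY03,Tho08}, and arbitrary complex coefficients by Jaikin-Zapirain \cite{JZ19a}. For random operators with finitely many rational values we refer to \cite{DPS26}. In positive characteristic, convergence is known for amenable groups \cite{Ele06} and for some special towers, such as $p$-adic analytic ones; see \cite{JZ19b}.

The closest earlier result for general sofic groups is due to Boschheidgen and Jaikin-Zapirain \cite{BJZ22}. They fix a matrix with algebraic coefficients and compare its von Neumann rank with its ranks modulo large prime ideals. The mechanism is that a minor of an $n\times n$ sparse integer matrix has size at most $e^{Cn}$, so the rank drops by at most $Cn/\log p$ modulo $p$. Here $C$ grows like the logarithm of the coefficients. For an operator that is \emph{given} over $\FF_p$, the integer representatives of the coefficients may be of order $p$, and the estimate is void. Over $\overline{\FF}_p$ not even the degree of the coefficients is bounded.

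In this paper we answer (a) and (b) over every field of characteristic $p$, for arbitrary coefficients, up to an explicit error which tends to zero as $p\to\infty$. There is no condition relating $p$ to the size of the approximating graphs. We also locate the accumulation points: they lie close to the von Neumann rank of a suitable lift of the operator to $\CC$. We do not decide whether the error vanishes for a fixed prime, and our bounds have content only when $p$ is large compared with the support of the operator.

The main step is to show that the coefficients can always be moved, at small cost in rank, to the generic point of a subscheme of $\ZZ$-projective space of \emph{bounded height}. Such a subscheme cannot lie over a large prime. It therefore has complex points, and L\"uck's determinant argument can be averaged over them. To find the subscheme we look for a common component of two nested loci and bound its multiplicity from below. This device comes from the theory of zero estimates and from Faltings' product theorem \cite{Fal91}, where the loci are defined by derivatives. We apply it to loci defined by minors.

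The paper is organized as follows. The next subsection fixes the setting. Section~\ref{dete} treats deterministic operators. Theorem~\ref{thm:main} is the main result, Theorem~\ref{thm:primes} gives the power saving for almost all primes, and Corollary~\ref{cor:exact} gives exact convergence when the characteristic grows. They follow from Theorems~\ref{thm:spec} and~\ref{thm:local}, which hold for arbitrary sparse matrices and involve no group. Section~\ref{random} deals with random Hamiltonians with arbitrary single site laws. Section~\ref{exa} contains applications to Betti numbers and to graphs of large girth, and two open questions.

\subsection{Setting and Notation}

Let $F$ be the free group on a finite set $S$, let $N\subseteq F$ be a normal subgroup, and put $G=F/N$.

\begin{Definition}
Let $r\ge2$ and $\delta\ge0$. A non-empty finite $F$-set $X$ is an \emph{$(r,\delta)$-model} of $G$ if all but at most $\delta|X|$ points $x\in X$ are \emph{good}, meaning that
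\[
 wx=x\iff w\in N\qquad\text{for all $w\in F$ of length at most $r$.}
\]
A \emph{sofic approximation} is a sequence of $(r_n,\delta_n)$-models $X_n$ with $r_n\to\infty$ and $\delta_n\to0$. The group $G$ is \emph{sofic} if it has one.
\end{Definition}

The labelled graphs used in \cite{SS15} give such sequences once the edges of each label are completed to a permutation. Throughout, $G$ is sofic.

A matrix $b\in\Mat_d(K[F])$ acts on $(K^X)^d$. We write $\rk_Xb\in[0,d]$ for its rank divided by $|X|$. For $K=\CC$ it also acts on $\ell^2(G)^d$, and its \emph{von Neumann rank} is
\[
 \rk_Gb:=d-\sum_{u=1}^d\langle\delta_{(\mathrm{id},u)},\Pi_{\ker b}\,\delta_{(\mathrm{id},u)}\rangle,
\]
where $\Pi_{\ker b}$ is the orthogonal projection onto the kernel. If $d=1$ and $b$ is self-adjoint, then $1-\rk_G(b-\lambda)$ is the jump of the IDS at $\lambda$.

\begin{Theorem}[{\cite[Theorem~1.3]{JZ19a}}]\label{thm:JZ}
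For every sofic approximation $(X_n)$ of $G$ and every $b\in\Mat_d(\CC[F])$ we have $\rk_{X_n}b\to\rk_Gb$.
\end{Theorem}

We use this theorem only to identify limits with von Neumann ranks.

A point $\tau\in\CC^k$ is a \emph{lift} of $t\in K^k$ if every $f\in\ZZ[T_1,\dots,T_k]$ with $f(\tau)=0$ satisfies $f(t)=0$. Equivalently, some ring homomorphism $\ZZ[\tau]\to K$ sends $\tau$ to $t$. A point with algebraically independent coordinates is a lift of every $t$. In estimates, the characteristic $p$ of a field of characteristic zero is read as $p=\infty$.

\section{Deterministic approximation results}\label{dete}

Fix $k\ge1$ and $a_0,\dots,a_k\in\Mat_d(\ZZ[F])$. For a field $K$ and $t\in K^k$ put
\[
 a(t):=a_0+t_1a_1+\dots+t_ka_k .
\]
Every matrix over $K[F]$ has this form, after padding with zeros if it is not square. One may take for $t$ the list of its non-zero coefficients, and the energy may be one of the $t_i$. In the following three statements, $C$ depends only on $a_0,\dots,a_k$. In particular it does not depend on $G$, $K$ or $t$.

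\begin{Theorem}\label{thm:main}
Let $K$ be a field of characteristic $p$ and let $t\in K^k$. There is a lift $\tau\in\CC^k$ of $t$ such that every $(r,\delta)$-model $X$ of $G$ satisfies
\begin{equation}\label{eq:main}
 \bigl|\rk_Xa(t)-\rk_Ga(\tau)\bigr|\le C\Bigl(\delta+\bigl(\log\min\{p,r\}\bigr)^{-1/(k+1)}\Bigr).
\end{equation}
For $K=\CC$ one can take $\tau=t$.
\end{Theorem}

Thus all accumulation points of $\rk_{X_n}a(t)$, along all sofic approximations, lie within $C(\log p)^{-1/(k+1)}$ of a single von Neumann rank. For most primes much more is true.

\begin{Theorem}\label{thm:primes}
Every sofic approximation of $G$ has a subsequence $(X_n)$ with the following property. For a prime $p$ put
\[
 \Delta(p):=\limsup_{n\to\infty}\ \sup_{\chr K=p,\ t\in K^k}\ \inf_{\tau\text{ lift of }t}\bigl|\rk_{X_n}a(t)-\rk_Ga(\tau)\bigr|.
\]
Then for all $\gamma>0$ and $y\ge2$,
\[
 \bigl|\{p\le y\mid\Delta(p)>p^{-\gamma}\}\bigr|\le C\,y^{\gamma(k+2)}.
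\]
In particular, if $\gamma<1/(k+2)$, then $\Delta(p)\le p^{-\gamma}$ for a set of primes of relative density one.
\end{Theorem}

\begin{Corollary}\label{cor:exact}
Let $K_n$ be fields, $t_n\in K_n^k$ and $\tau\in\CC^k$. Assume that for each $f\in\ZZ[T_1,\dots,T_k]$ the conditions $f(t_n)=0$ and $f(\tau)=0$ are equivalent for all large $n$. Then $\rk_{X_n}a(t_n)\to\rk_Ga(\tau)$ along every sofic approximation.
\end{Corollary}

If $\chr K_n\to\infty$, then every sequence $(t_n)$ has a subsequence for which such a $\tau$ exists. Indeed, after a diagonal argument the polynomials that eventually vanish at $t_n$ form a prime ideal $\mathfrak q$ with $\mathfrak q\cap\ZZ=0$, and all other polynomials are eventually non-zero. The ring $\ZZ[T_1,\dots,T_k]/\mathfrak q$ embeds in $\CC$.

The proofs occupy the rest of this section.

\subsection{Pencils and heights}

Let $D\ge1$ and put $L:=1+\log D$. A \emph{$(k,D)$-pencil} of size $n$ is a matrix of linear forms
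\[
 M=T_0M_0+\dots+T_kM_k,\qquad M_i\in\ZZ^{n\times n},
\]
such that all row and column sums of $\sum_i|M_i|$ are at most $D$. Here absolute values are taken entrywise. By the Schur test,
\begin{equation}\label{eq:schur}
 \|M(z)\|\le D\qquad(z\in\CC^{k+1},\ |z|=1).
\end{equation}
Direct sums of $(k,D)$-pencils are $(k,D)$-pencils.

Let $\bP:=\operatorname{Proj}\ZZ[T_0,\dots,T_k]$, a regular integral scheme of dimension $k+1$. By a \emph{subvariety} we mean an integral closed subscheme of $\bP$. For $x\in\bP$ let $\rk M(x)$ be the rank of $M$ over the residue field of $x$. For a subvariety $W$ let $\rk M(W)$ be the rank at its generic point. The sets
\[
 Z_j:=\{x\in\bP\mid\rk M(x)\le j\}
\]
are closed, being defined by the minors of size $j+1$. Hence $\rk M(x)\le\rk M(W)$ for $x\in W$.

A point $t\in K^k$ determines the point $x(t)$ of the chart $T_0=1$ given by the prime ideal $\{f\mid f(t)=0\}$. The rank of $M(t):=M_0+\sum_it_iM_i$ over $K$ equals $\rk M(x(t))$.

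A subvariety $Y$ either dominates $\operatorname{Spec}\ZZ$ or lies over one prime $p$. We call it \emph{horizontal} or \emph{vertical} accordingly. For horizontal $Y$ let $\deg Y\ge1$ be the degree of $Y_\QQ$, and let $\mu_Y$ be the Fubini--Study volume on $Y(\CC)$, normalized to total mass $\deg Y$. For vertical $Y$ put $\deg Y:=0$ and $\mu_Y:=0$. If $f$ is a form of degree $m$, put $\|f\|(z):=|f(z)|/|z|^m$.

Let $h$ be the Faltings height, that is, the height with respect to $\cO(1)$ with the Fubini--Study metric. Both $h$ and $\deg$ extend linearly to cycles. We need three standard facts, see \cite[\S2]{Fal91} and \cite[\S3.2]{BGS94}.
\begin{enumerate}[(H1)]
\item $h(Y)\ge0$. If $Y$ is vertical over $p$, then $h(Y)$ is $\log p$ times the degree of $Y$ over $\FF_p$, so that $h(Y)\ge\log p$.
\item If $\dim Y\ge1$ and the integer form $f$ of degree $m$ does not vanish identically on $Y$, then the effective cycle $\dv_Yf$ satisfies
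\[
 h(\dv_Yf)=m\,h(Y)+\int_{Y(\CC)}\log\|f\|\,d\mu_Y .
\]
\item For every $B$, only finitely many subvarieties have $h(Y)+\deg Y\le B$.
\end{enumerate}
We abbreviate $H:=h+\deg$. A minor $f$ of size $m$ of a $(k,D)$-pencil has $\|f\|\le D^m$ by \eqref{eq:schur}. If it does not vanish identically on $Y$ and $\dim Y\ge1$, then $\deg(\dv_Yf)\le m\deg Y$, and (H2) gives
\begin{equation}\label{eq:bezout}
 H(\dv_Yf)\le mL\,H(Y).
\end{equation}

\subsection{Specialization}

\begin{Theorem}\label{thm:spec}
There is $C_0=C_0(k,D)\ge1$ with the following property. For every $(k,D)$-pencil $M$ of size $n$ and every $0<\epsilon\le1$ there is a finite set $\cW$ of subvarieties such that
\begin{enumerate}[\upshape(i)]
\item $H(W)\le C_0\,\epsilon^{-\codim W}$ for all $W\in\cW$,
\item $\sum_{W\in\cW}H(W)\le C_0\,\epsilon^{-(k+2)}$,
\item every $x\in\bP$ lies on some $W\in\cW$ with $\rk M(W)\le\rk M(x)+\epsilon n$.
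\end{enumerate}
\end{Theorem}

The point is that (i) and (ii) do not involve $n$. The proof uses two lemmas. Let $e(A)$ be the Hilbert--Samuel multiplicity of a Noetherian local ring $A$. For subvarieties $W$ and $Y$ put $e_W(Y):=e(\cO_{Y,W})$ if $W\subseteq Y$, and $e_W(Y):=0$ otherwise. We extend $e_W$ linearly to cycles.

\begin{Lemma}\label{la:mult}
Let $W\subsetneq Y$, and let $f$ be a form that does not vanish identically on $Y$. If a local equation of $f$ lies in the $m$-th power of the maximal ideal of $\cO_{\bP,W}$, then $e_W(\dv_Yf)\ge m\,e_W(Y)$.
\end{Lemma}

\begin{proof}
The ring $A:=\cO_{Y,W}$ is a catenary local domain of dimension $q\ge1$. Let $\fm$ be its maximal ideal, so that $0\ne f\in\fm^m$. The associativity formula for multiplicities \cite[Theorem~14.7]{Mat86} gives $e_W(\dv_Yf)=e(A/fA)$. Put $\ell(i):=\length(A/\fm^i)$. The image of $fA$ in $A/\fm^i$ is a quotient of $A/\fm^{i-m}$. Therefore
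\[
 \length\bigl(A/(fA+\fm^i)\bigr)\ge\ell(i)-\ell(i-m).
\]
For large $i$, $\ell(i)$ is a polynomial with leading term $e(A)i^q/q!$. So the right hand side has leading term $m\,e(A)i^{q-1}/(q-1)!$, and $e(A/fA)\ge m\,e(A)$.
\end{proof}

\begin{Lemma}\label{la:stable}
Let $1\le m\le j<n$, and let $\cW_j$ be the set of irreducible components of $Z_j$ which are contained in $Z_{j-m}$. For $0\le c\le k+1$,
\[
 \sum_{W\in\cW_j,\ \codim W=c}H(W)\le H(\bP)\Bigl(\frac{Ln}m\Bigr)^c .
\]
\end{Lemma}

\begin{proof}
For each subvariety $Y\not\subseteq Z_j$ choose a minor $f_Y$ of size $j+1$ which does not vanish identically on $Y$. Define effective cycles $\cY_i$ of codimension $i$, for $0\le i\le k+1$, as follows. Put $\cY_0:=\bP$. If $\cY_i=\sum_Yn_YY$, put
\[
 \cY_{i+1}:=\sum_{Y\not\subseteq Z_j}n_Y\dv_Yf_Y .
\]
Since $H\ge0$ and $j+1\le n$, \eqref{eq:bezout} gives $H(\cY_i)\le H(\bP)(Ln)^i$.

Let $W\in\cW_j$ have codimension $c$, and let $\fm$ be the maximal ideal of $R:=\cO_{\bP,W}$. Modulo $\fm$, every square submatrix of $M$ of size $j+1$ has rank at most $j-m$. After row operations that are invertible over $R$, at least $m$ of its rows have all their entries in $\fm$. Hence every minor of size $j+1$ lies in $\fm^m$.

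Let $i<c$, and let $Y$ be a component of $\cY_i$ containing $W$. Then $Y\ne W$. As $W$ is an irreducible component of $Z_j$, it follows that $Y\not\subseteq Z_j$. So $Y$ is not discarded in the definition of $\cY_{i+1}$, and Lemma~\ref{la:mult} yields $e_W(\cY_{i+1})\ge m\,e_W(\cY_i)$. Consequently $e_W(\cY_c)\ge m^c$.

Now $e_W(\cY_c)$ is the coefficient of $W$ in $\cY_c$, and the cycle $\cY_c$ does not depend on $W$. Summing over all $W\in\cW_j$ of codimension $c$ gives $m^c\sum_WH(W)\le H(\cY_c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
Replacing $M$ by a direct sum of copies of itself does not affect the statement. So we may assume $\epsilon n\ge k+2$. Then $m:=\lfloor\epsilon n/(k+2)\rfloor$ satisfies $m\ge1$ and $n/m\le2(k+2)/\epsilon$. Let $\cW$ consist of $\bP$ and of the members of the sets $\cW_j$, where $j$ runs through the multiples of $m$ with $m\le j<n$. There are at most $n/m$ such $j$, so (i) and (ii) follow from Lemma~\ref{la:stable}.

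For (iii) let $x\in\bP$. Let $j_0$ be the least multiple of $m$ with $j_0\ge\rk M(x)$, and put $j_i:=j_0+im$ for $0\le i\le k+2$. The sets $Z_{j_i}$ increase with $i$ and contain $x$. Let $d_i$ be the largest dimension of an irreducible component of $Z_{j_i}$ through $x$. Then
\[
 0\le d_0\le d_1\le\dots\le d_{k+2}\le k+1,
\]
so $d_{i-1}=d_i$ for some $i$. Choose a component $W$ of $Z_{j_{i-1}}$ through $x$ of dimension $d_{i-1}$. It lies in a component of $Z_{j_i}$ through $x$. That component has dimension at most $d_i$ and therefore equals $W$. Thus $W\in\cW_{j_i}$ if $j_i<n$, and $W=\bP$ otherwise. In both cases $W\in\cW$, and
\[
 \rk M(W)\le j_{i-1}\le\rk M(x)+(k+2)m\le\rk M(x)+\epsilon n.\qedhere
\]
\end{proof}

Call a prime \emph{exceptional} for $(M,\epsilon)$ if some member of $\cW$ is vertical over it.

\begin{Corollary}\label{cor:lift}
The exceptional primes satisfy
\begin{equation}\label{eq:exc}
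 \log p\le C_0\epsilon^{-(k+1)}\qquad\text{and}\qquad\sum_{p\text{ exceptional}}\log p\le C_0\epsilon^{-(k+2)}.
\end{equation}
Let $t\in K^k$, where $\chr K$ is zero or not exceptional. Then there is a horizontal $W\ni x(t)$ with $H(W)\le C_0\epsilon^{-k}$, and a lift $\tau$ of $t$, such that
\[
 \rk M(t)\le\rk M(W)=\rk M(\tau)\le\rk M(t)+\epsilon n .
\]
\end{Corollary}

\begin{proof}
The bounds \eqref{eq:exc} follow from (i), (ii) and (H1). Take $W$ from (iii) for $x=x(t)$. It cannot be vertical, because it would then lie over $\chr K$. So it is horizontal and has codimension at most $k$. The generic point of $W$ lies in the chart $T_0=1$. Embed the function field of $W$ in $\CC$, and let $\tau$ be the image of $(T_1,\dots,T_k)$. Then $x(\tau)$ is the generic point of $W$, and $\tau$ is a lift of $t$ because $x(t)\in W$.
\end{proof}

\begin{Remark}
The exponent $k$ in the bound for $H(W)$ is optimal. Consider the $s\times s$ matrix with $u$ on the diagonal, $1$ on the superdiagonal and $\pm v$ in the lower left corner. For a suitable sign its determinant is $u^s-v$, and its corank is at most one. The direct sum of these matrices for $(u,v)=(2,T_1),(T_1,T_2),\dots,(T_{k-1},T_k)$ defines a $(k,3)$-pencil of size $ks$. In characteristic zero its corank equals $k$ only at $t=(2^s,2^{s^2},\dots,2^{s^k})$. For $\epsilon<1/(ks)$, the subvariety $W$ must therefore be the closure of this point, whose height is at least $s^k\log2$.
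\end{Remark}

\subsection{Locality of the rank}

A pencil of size $n$ defines a labelled graph on $\{1,\dots,n\}$. The ordered pair $(u,v)$ carries the label $(M_i(u,v))_{0\le i\le k}$, and $u$ and $v$ are adjacent if the label of $(u,v)$ or of $(v,u)$ is non-zero. The \emph{$r$-type} of $u$ is the isomorphism class of the labelled ball of radius $r$ rooted at $u$. Two pencils are \emph{$(r,\delta)$-close} if the distributions of the $r$-type of a uniformly chosen vertex have total variation distance at most $\delta$.

\begin{Theorem}\label{thm:local}
There is $C_1=C_1(k,D)$ with the following property. Let $M$ and $M'$ be $(r,\delta)$-close $(k,D)$-pencils of sizes $n$ and $n'$, where $r\ge2$ is an integer. Then for every field $K$ of characteristic $p$ and every $t\in K^k$,
\[
 \Bigl|\frac{\rk M(t)}n-\frac{\rk M'(t)}{n'}\Bigr|\le\delta+C_1\bigl(\log\min\{p,r\}\bigr)^{-1/(k+1)} .
\]
\end{Theorem}

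We first prove the corresponding statement at the generic point of a horizontal subvariety. It is L\"uck's argument \cite{Lue94}, with (H2) in place of the fact that a non-zero integer has modulus at least one.

\begin{Lemma}\label{la:lueck}
For $M$ and $M'$ as in Theorem~\ref{thm:local} and every horizontal $W$,
\[
 \Bigl|\frac{\rk M(W)}n-\frac{\rk M'(W)}{n'}\Bigr|\le\delta+\frac{5L\,H(W)}{\log r}.
\]
\end{Lemma}

\begin{proof}
Let $\mu:=\mu_W/\deg W$, a probability measure. We represent points $z\in W(\CC)$ by unit vectors. The singular values $D\ge s_1(z)\ge s_2(z)\ge\dots$ of $M(z)$ do not depend on the representative.

Put $\rho:=\rk M(W)$. We claim that $M(z)$ has rank $\rho$ for $\mu$-almost all $z$, and that
\begin{equation}\label{eq:logint}
 \int\sum_{i\le\rho}\log\frac D{s_i(z)}\,d\mu(z)\le nL\,H(W).
\end{equation}
This is clear for $\rho=0$. Otherwise choose a minor $f$ of size $\rho$ which does not vanish identically on $W$. Its zero set in $W(\CC)$ has smaller dimension and is $\mu$-null. Moreover $s_1\cdots s_\rho$ is the norm of the $\rho$-th exterior power of $M(z)$, so it is at least $\|f\|(z)$. By (H1) and (H2) we have $\int\log\|f\|\,d\mu_W\ge-\rho\,h(W)$. So the left hand side of \eqref{eq:logint} is at most $\rho(\log D+h(W)/\deg W)$. Since $H(W)\ge\deg W\ge1$, the claim follows.

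All summands in \eqref{eq:logint} are non-negative. Hence the mean number of singular values in $(0,Dr^{-1/4}]$ is at most $4nL\,H(W)/\log r$. The polynomial $Q(y):=(1-y/D^2)^r$ maps $[0,D^2]$ into $[0,1]$ and has $Q(0)=1$. For $Dr^{-1/4}<s\le D$ we have $Q(s^2)\le e^{-\sqrt r}\le1/\log r$. Therefore
\begin{equation}\label{eq:poly}
 0\le\int\frac1n\Tr Q\bigl(M(z)^*M(z)\bigr)\,d\mu(z)-\Bigl(1-\frac\rho n\Bigr)\le\frac{5L\,H(W)}{\log r},
\end{equation}
and the same holds for $M'$.

For fixed $z$, the diagonal entry of $Q(M(z)^*M(z))$ at $u$ lies in $[0,1]$. It is a sum over closed walks from $u$ of length at most $2r$, so it depends only on the $r$-type of $u$. Thus the integrals in \eqref{eq:poly} for $M$ and $M'$ differ by at most $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $\Lambda:=\log\min\{p,r\}$ and $\epsilon:=(2C_0/\Lambda)^{1/(k+1)}$. We show that the difference in question is at most $\delta+(2+3L)\epsilon$. This is trivial if $\epsilon>1$, so let $\epsilon\le1$.

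Apply Corollary~\ref{cor:lift} to the direct sum of $n'$ copies of $M$ and $n$ copies of $M'$. Since $C_0\epsilon^{-(k+1)}=\Lambda/2<\log p$, the characteristic of $K$ is not exceptional. We obtain a horizontal $W\ni x(t)$ with $H(W)\le C_0\epsilon^{-k}=\epsilon\Lambda/2$ and
\[
 \frac{\rk M(W)-\rk M(t)}n+\frac{\rk M'(W)-\rk M'(t)}{n'}\le2\epsilon .
\]
Both summands are non-negative. By Lemma~\ref{la:lueck}, the normalized ranks at $W$ differ by at most $\delta+\frac52L\epsilon$. The assertion follows.
\end{proof}

\subsection{Proofs of the approximation theorems}

For a finite $F$-set $X$ let $M_X$ be the pencil of size $d|X|$ whose coefficient matrices are the actions of $a_0,\dots,a_k$ on $(\ZZ^X)^d$. Then $\rk_Xa(t)=\rk M_X(t)/|X|$. It is a $(k,D)$-pencil, where $D$ is one plus the sum of the absolute values of all coefficients of the $a_i$.

Let $\ell\ge1$ bound the lengths of the words occurring in the $a_i$. The $R$-type of a vertex $(x,u)$ is determined by $u$ and by the set of words of length at most $(2R+1)\ell$ which fix $x$. Hence two $(r,\delta)$-models $X$ and $X'$ of $G$ give $(R,\delta)$-close pencils whenever $(2R+1)\ell\le r$. Theorem~\ref{thm:local} now gives
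\begin{equation}\label{eq:two}
 \bigl|\rk_Xa(t)-\rk_{X'}a(t)\bigr|\le C\Bigl(\delta+\bigl(\log\min\{p,r\}\bigr)^{-1/(k+1)}\Bigr).
\end{equation}
For $r<5\ell$ this holds trivially after enlarging $C$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\chr K=0$. Embed $\QQ(t)$ in $\CC$ and let $\tau$ be the image of $t$; for $K=\CC$ take $\tau=t$. Then $\rk_Xa(t)=\rk_Xa(\tau)$. If $\delta'>\delta$, then $X$ and all late members of a sofic approximation are $(r,\delta')$-models. Let $X'$ in \eqref{eq:two} run through such an approximation, apply Theorem~\ref{thm:JZ}, and let $\delta'\downarrow\delta$. This proves \eqref{eq:main} in characteristic zero.

Now let $p<\infty$ and $\epsilon:=(2C_0/\log p)^{1/(k+1)}$. If $\epsilon>1$, any lift will do, because all ranks lie in $[0,d]$. Otherwise fix a $(p,\epsilon)$-model $X_0$ of $G$. By \eqref{eq:exc}, the prime $p$ is not exceptional for $(M_{X_0},\epsilon)$. So Corollary~\ref{cor:lift} gives a lift $\tau$ of $t$ with
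\[
 |\rk_{X_0}a(t)-\rk_{X_0}a(\tau)|\le d\epsilon .
\]
By the case of characteristic zero, $|\rk_{X_0}a(\tau)-\rk_Ga(\tau)|\le C\epsilon$. Finally, $X$ and $X_0$ are both $(\min\{p,r\},\delta+\epsilon)$-models, so \eqref{eq:two} bounds $|\rk_Xa(t)-\rk_{X_0}a(t)|$. The sum of the three estimates is \eqref{eq:main}. The lift $\tau$ does not depend on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
For an integer $j\ge0$ let $P_n(j)$ be the set of exceptional primes for $(M_{X_n},2^{-j})$. By \eqref{eq:exc}, for fixed $j$ there are only finitely many possibilities for this set. Pass to a subsequence along which, for every $j$, the set $P_n(j)$ is eventually equal to some $P(j)$. By \eqref{eq:exc}, $|P(j)|\le2C_02^{j(k+2)}$.

Let $p\notin P(j)$ and let $n$ be large. By Corollary~\ref{cor:lift}, every $t$ over a field of characteristic $p$ has a lift $\tau$ with $|\rk_{X_n}a(t)-\rk_{X_n}a(\tau)|\le d2^{-j}$. By Theorem~\ref{thm:main} for $K=\CC$, we have $\rk_{X_n}a(\tau)\to\rk_Ga(\tau)$ uniformly in $\tau\in\CC^k$. Hence $\Delta(p)\le d2^{-j}$.

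Given $\gamma$ and $y$, take the least $j$ with $d2^{-j}\le y^{-\gamma}$. Then $2^j\le2dy^\gamma$, and every $p\le y$ with $\Delta(p)>p^{-\gamma}$ belongs to $P(j)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Fix $0<\epsilon\le1$. By (H3), only finitely many subvarieties $W$ have $H(W)\le C_0\epsilon^{-(k+1)}$. Each of them is defined in the chart $T_0=1$ by finitely many polynomials. So for large $n$, the points $x(t_n)$ and $x(\tau)$ lie on exactly the same of these subvarieties. Theorem~\ref{thm:spec}, applied to $M_{X_n}$ at $x(t_n)$, gives one of them with
\[
 \rk M_{X_n}(\tau)\le\rk M_{X_n}(W)\le\rk M_{X_n}(t_n)+\epsilon d|X_n| .
\]
Applied at $x(\tau)$, it gives the same inequality with $t_n$ and $\tau$ exchanged. Thus $\rk_{X_n}a(t_n)-\rk_{X_n}a(\tau)\to0$, and Theorem~\ref{thm:JZ} completes the proof.
\end{proof}

\section{Approximation results in the random setting}\label{random}

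We now allow independent random coefficients. These may take infinitely many values, so Theorem~\ref{thm:local} does not apply directly.

Let $J$ be a finite set. For each $j\in J$ fix a word $w_j\in F$ and a matrix $B_j\in\ZZ^{2\times2}$. For a finite $F$-set $X$ and $x\in X$, let $\iota_{j,x}$ be the $|X|\times2$ matrix with columns $\delta_x$ and $\delta_{w_jx}$, and put $B_j(x):=\iota_{j,x}B_j\iota_{j,x}^{\mathsf T}$. Let $\nu_j$, $j\in J$, be probability measures on a field $K$, either discrete or, for $K=\CC$, Borel. The \emph{random Hamiltonian} on $X$ is
\[
 A_X:=\sum_{j\in J}\sum_{x\in X}\xi_j(x)B_j(x),
\]
where the $\xi_j(x)$ are independent and $\xi_j(x)$ has law $\nu_j$. Suitable choices of $B_j$ give random potentials, symmetric or directed hopping terms, and the Laplacian of bond percolation. Subtracting an energy amounts to shifting the law of the potential. We write $\rk_XA$ for the rank of $A_X$ divided by $|X|$.

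\subsection{Convergence in mean}

\begin{Theorem}\label{thm:mean}
For every $\epsilon>0$ there are $p_0$, $r$ and $\delta>0$, depending only on $\epsilon$ and $(w_j,B_j)_{j\in J}$, with the following property. If $\chr K$ is zero or at least $p_0$, then for all laws $\nu_j$ and all $(r,\delta)$-models $X$ and $X'$ of $G$,
\[
 \bigl|\EE\rk_XA-\EE\rk_{X'}A\bigr|\le\epsilon .
\]
\end{Theorem}

\begin{proof}
Choose an integer $q\ge16|J|/\epsilon$, and let $p_0>q$. We first reduce to laws with at most $2q$ atoms. Write $\nu_j=\nu_j'+\nu_j''$, where $\nu_j'$ consists of the atoms of mass greater than $1/q$. Let $\tilde\nu_j$ be obtained by replacing $\nu_j''$ with the uniform measure of the same mass on $\{1,\dots,q\}\subseteq K$.

Freeze all variables except $\xi=\xi_j(x)$. The matrix then has the form $B+\xi B_j(x)$, where $B_j(x)$ has rank at most two. Let $\rho$ be its rank when $\xi$ is an indeterminate. A non-zero minor of size $\rho$ is a polynomial of degree at most two in $\xi$. So the rank equals $\rho$ for all but at most two values of $\xi$, and at these values it lies between $\rho-2$ and $\rho$. Both $\nu_j''$ and its replacement have all atoms of mass at most $1/q$. Hence the integrals of the rank with respect to $\nu_j$ and $\tilde\nu_j$ differ by at most $4/q$. Replacing the variables one at a time changes each of $\EE\rk_XA$ and $\EE\rk_{X'}A$ by at most $4|J|/q\le\epsilon/4$.

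It remains to prove the bound $\epsilon/2$ for laws $\sum_{i\le2q}\pi_{j,i}\delta_{t_{j,i}}$. For fixed $X$ and $X'$ the expectations are continuous in the weights $\pi_{j,i}$, so we may take these to be rational. Put $k:=2q|J|$ and $t:=(t_{j,i})\in K^k$. A realization is a map $\omega\colon J\times X\to\{1,\dots,2q\}$, and the corresponding matrix is $M^\omega(t)$ for the pencil
\[
 M^\omega:=\sum_{j\in J}\sum_{x\in X}T_{j,\omega(j,x)}B_j(x).
\]
This is a $(k,D)$-pencil, with $D$ depending only on the $B_j$.

Let $M$ be the direct sum of all $M^\omega$, each repeated in proportion to the probability of $\omega$. The normalized rank of $M(t)$ is $\EE\rk_XA$. Define $M'$ from $X'$ in the same way. Suppose that $r$ is large in terms of $R$ and the words $w_j$. Then the distribution of the $R$-type of $x$ in $M^\omega$, for random $\omega$, is the same for all good points $x$ of $X$ and $X'$. So $M$ and $M'$ are $(R,\delta)$-close. By Theorem~\ref{thm:local}, it suffices to take $\delta=\epsilon/4$ and $R$, $p_0$ so large that $C_1(\log\min\{p_0,R\})^{-1/(k+1)}\le\epsilon/4$.
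\end{proof}

\subsection{Almost sure convergence}

As in \cite{SS15}, we pass from means to realizations by concentration.

\begin{Corollary}\label{cor:as}
Let $\epsilon$ and $p_0$ be as in Theorem~\ref{thm:mean}, and let $\chr K$ be zero or at least $p_0$. For all laws $\nu_j$ there is an interval $I$ of length at most $\epsilon$ with the following property. Along every sofic approximation with $|X_n|\ge n$, almost surely all accumulation points of $\rk_{X_n}A$ lie in $I$. In characteristic zero, $\rk_{X_n}A$ converges almost surely to a constant which does not depend on the approximation.
\end{Corollary}

\begin{proof}
Let $I$ be the closed convex hull of the numbers $\EE\rk_XA$, where $X$ ranges over the $(r,\delta)$-models from Theorem~\ref{thm:mean}. Each of the $|J||X|$ variables changes $\rk_XA$ by at most $2/|X|$. By McDiarmid's inequality \cite[Theorem~3.1]{McD98},
\[
 \PP\bigl(|\rk_XA-\EE\rk_XA|\ge\eta\bigr)\le2\exp\bigl(-\eta^2|X|/(2|J|)\bigr)\qquad(\eta>0).
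\]
The Borel--Cantelli lemma gives the first claim. In characteristic zero, $\epsilon$ is arbitrary.
\end{proof}

\section{Examples and applications}\label{exa}

\subsection{Residually Finite Groups}

Let $Y$ be a finite connected CW complex with residually finite fundamental group $G$. A \emph{residual chain} is a decreasing sequence of normal subgroups $G_n$ of finite index with trivial intersection. Let $Y_n$ be the covering of $Y$ corresponding to $G_n$. A representation $\sigma\colon G\to\mathrm{GL}_m(K)$ defines a local system on each $Y_n$. Let $b_i(Y_n;\sigma)$ be the dimension of its $i$-th homology.

\begin{Corollary}
There are $C,c>0$, depending only on $Y$ and $m$, with the following property. For every field $K$ of characteristic $p$, every $\sigma$ and every $i$, all accumulation points of $b_i(Y_n;\sigma)/[G:G_n]$, along all residual chains, lie in one interval of length $C(\log p)^{-c}$.
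\end{Corollary}

\begin{proof}
The sets $G/G_n$ form a sofic approximation. Only finitely many $g\in G$ occur in the cellular differentials of the universal covering. Let $t$ list the entries of the matrices $\sigma(g)$ for these $g$. Each twisted differential of $Y_n$ is then the action of a matrix $a(t)$ on $G/G_n$, where $a_0,\dots,a_k$ depend only on $Y$ and $m$. The normalized Betti number is a constant minus two normalized ranks. Apply Theorem~\ref{thm:main} to both.
\end{proof}

\subsection{The Free Group}

Let $G=F$ have rank $s$. By Petersen's theorem, every finite $2s$-regular graph is the Schreier graph of an $F$-set. If its girth is $g\ge3$, this set is a $(g-1,0)$-model of $F$. The permutation graphs of \cite[Section~4.3.1]{SS15} are examples with $g\to\infty$.

Consider $a(t)=\sum_{x\in S}(x+x^{-1})-t$, so that $k=1$. The spectral measure of the regular tree has a density \cite{McK81}. Hence $\rk_Ga(\tau)=1$ for all $\tau\in\CC$, and Theorem~\ref{thm:main} gives the following.

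\begin{Corollary}
Let $X$ be a $2s$-regular graph of girth $g\ge3$. Over any field of characteristic $p$, every eigenspace of its adjacency matrix has dimension at most $C_s\,|X|\,(\log\min\{p,g\})^{-1/2}$.
\end{Corollary}

The same argument applies to an arbitrary non-zero element $\sum_{i\le k}t_iw_i$ of $K[F]$, with distinct words $w_i$. A lift of a non-zero vector $t$ is non-zero, and every non-zero element of $\CC[F]$ has von Neumann rank one \cite{Lin93}. So the normalized nullity on $X$ is at most $C(\log\min\{p,g\})^{-1/(k+1)}$, where $C$ depends only on the words $w_i$.

\medskip
We close with two questions. First, is the order $(\log\min\{p,r\})^{-1/(k+1)}$ in Theorem~\ref{thm:local} optimal? We have shown optimality only for the height bound behind it. Second, does a version of Theorem~\ref{thm:local} hold in characteristic zero with no dependence on the number $k$ of distinct coefficients? Theorem~\ref{thm:mean} removes this dependence for independent coefficients, but our method does not do so in general.

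\end{document}
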